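# Operations in the K-theory of commuting endomorphisms and finite correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumberg, Gepner and Tabuada classified the degree-zero natural operations on the K-theory of one endomorphism. We treat operations from $n$ commuting endomorphisms to $m$ commuting endomorphisms, for all $n$ and $m$. Modulo torsion they are exactly the finite correspondences from $\mathbb A^n_{\mathbb Z}$ to $\mathbb A^m_{\mathbb Z}$, compatibly with composition. There are $p$-torsion operations if and only if $m\ge 2p-2$, and we compute them when $m=2p-2$. We also obtain an exact sequence for the operations of degree one. The algebraic input is an extension of Almkvist's theorem to commuting tuples over smooth algebras over a field or a Dedekind domain.

## 1. Introduction

For a small idempotent-complete stable $\infty$-category $\mathcal C$, put
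$$\mathrm{End}^m(\mathcal C)=\mathrm{Fun}(B\mathbb N^m,\mathcal C),\qquad \mathrm{KEnd}^m(\mathcal C)=K(\mathrm{End}^m\mathcal C),$$
where $K$ is connective K-theory. Let
$$\mathrm{Op}(n,m)=\mathrm{Nat}(\mathrm{KEnd}^n,\mathrm{KEnd}^m)$$
be the spectrum of natural transformations.

For a commutative ring $R$, let $E^m_i(R)$ be $K_i$ of the exact category of finitely generated projective $R$-modules with $m$ commuting endomorphisms. Write $R[x]=R[x_1,\dots,x_m]$. If $R$ is a domain, let $Z_m(R)$ be the free abelian group on the primes $\mathfrak P\subset R[x]$ such that $\mathfrak P\cap R=0$ and $R[x]/\mathfrak P$ is finite over $R$. Thus
$$Z_m(\mathbb Z[t_1,\dots,t_n])=\mathrm{Cor}(\mathbb A^n,\mathbb A^m)$$
is Voevodsky's group of finite correspondences over $\mathbb Z$.

### Previous results

Almkvist [Al74] proved that, for every commutative ring $R$, the map
$$E^1_0(R)\longrightarrow K_0(R)\oplus W_0(R),\qquad (P,\alpha)\mapsto([P],\det(1-r\alpha))$$
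is an isomorphism. Here $W_0(R)$ is the group of quotients of polynomials with constant term $1$. In [Al78] he asked for all natural operations. Hazewinkel [Ha] determined the continuous operations on $W_0$.

Blumberg, Gepner and Tabuada [BGT] proved that $\mathbb S[t]$ corepresents $\mathrm{KEnd}^1$ in additive noncommutative motives. They deduced
$$\pi_0\mathrm{Op}(1,1)\cong\mathbb Z\oplus W_0(\mathbb Z[t]).\tag{1.1}$$
More recently, Efimov [Ef] proved the analogue for localizing motives, where the reduced motive of $\mathbb S[t]$ corepresents $\mathrm{TR}$ on connective rings. Twisted Frobenius and Verschiebung operations are constructed in [ACMPS]. These results concern one endomorphism.

For commuting tuples, Polák [Po] computed $E^m_i(k)$ for a field $k$. Over a field, $K_0$-correspondences have been compared with finite correspondences at the level of sheaves and motives [Wk, Ga]. Deninger [De, §5] reformulated Almkvist's map as a cycle map and asked whether the theorem generalizes to a comparison between $K_0$ and relative cycles.

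### New results

Let $A$ be a localization of a polynomial ring over $\mathbb Z$. Write $\mathbb S_A$ for the corresponding localization of the $E_\infty$-ring $\Sigma^\infty_+\mathbb N^N$, and put
$$F(A)=\mathrm{fib}\big(K(\mathbb S_A)\to K(A)\big).$$
Let $t=(t_1,\dots,t_n)$. For $I\subset\{1,\dots,m\}$, let $A_I$ be obtained from $\mathbb Z[t,x]$ by inverting all monic polynomials in $\mathbb Z[t][x_j]$ for $j\in I$. Define, using the total fibre of this cube,
$$T_i(n,m)=\pi_i\,\mathrm{tfib}_I\,F(A_I).$$
Finally, for a single variable $X$, define the $\mathbb F_p[t]$-module
$$Q_p=\mathbb F_p[t][X][\text{monics}^{-1}]\big/\mathbb F_p[t][X].$$
Its tensor powers are taken over $\mathbb F_p[t]$.

The formal argument of [BGT] gives $\mathrm{Op}(n,m)\simeq\mathrm{KEnd}^m(\mathrm{Perf}\,\mathbb S[t])$ (see §6). Base change to $\mathbb Z$ then gives maps $\lambda_i\colon\pi_i\mathrm{Op}(n,m)\to E_i^m(\mathbb Z[t])$.

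**Theorem A.** *Let $n,m\ge0$.*

1. *There is a split exact sequence*
$$0\to T_0(n,m)\to\pi_0\mathrm{Op}(n,m)\to\mathrm{Cor}(\mathbb A^n,\mathbb A^m)\to0 .$$
*The group $T_0(n,m)$ is the torsion subgroup. The right-hand map takes composition of operations to composition of correspondences.*

2. *There is an exact sequence*
$$0\to T_1(n,m)\to\pi_1\mathrm{Op}(n,m)\xrightarrow{\lambda_1}E_1^m(\mathbb Z[t])\to0 .$$
*The map $\lambda_2$ is always surjective, and $\lambda_3$ never is.*

3. *Every $T_i(n,m)$ is torsion. Its $p$-primary part is $0$ if $i+m<2p-2$, and is $Q_p^{\otimes m}$ if $i+m=2p-2$.*

4. *For $m\ge2$, the group $T_0(n,m)$ surjects onto the stable stem $\pi_{m-1}\mathbb S$. The group $\pi_0\mathrm{Op}(n,m)$ has nonzero $p$-torsion if and only if $m\ge2p-2$.*

The group $\mathrm{Cor}(\mathbb A^1,\mathbb A^1)$ is free on the monic irreducible polynomials over $\mathbb Z[t]$, so it is $\mathbb Z\oplus W_0(\mathbb Z[t])$. Thus the case $n=m=1$, $i=0$ recovers (1.1). The next case is also completely explicit:
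$$\pi_0\mathrm{Op}(n,2)\cong\mathrm{Cor}(\mathbb A^n,\mathbb A^2)\oplus\big(Q_2\otimes_{\mathbb F_2[t]}Q_2\big).$$
In particular, the theorem of [BGT] that $\pi_0\mathrm{KEnd}^1$ of a connective ring spectrum depends only on its $\pi_0$ fails for two commuting endomorphisms.

Theorem A also goes beyond (1.1) for a single endomorphism. Grayson [Gr] proved that $E^1_i(R)\cong K_i(R)\oplus K_{i+1}(\widetilde R)/K_{i+1}(R)$, where $\widetilde R=(1+rR[r])^{-1}R[r]$. Hence there is an exact sequence
$$0\to Q_2\to\pi_1\mathrm{Op}(1,1)\to\{\pm1\}\oplus K_2(\widetilde{\mathbb Z[t]})/K_2(\mathbb Z[t])\to0 .$$

The algebraic input answers Deninger's question for affine spaces over the following bases.

**Theorem B.** *Let $V$ be a field or a Dedekind domain, and let $R$ be a filtered colimit of smooth $V$-algebras.*

1. *Two commuting tuples $(P;\alpha_1,\dots,\alpha_m)$ and $(P';\alpha'_1,\dots,\alpha'_m)$ have the same class in $E_0^m(R)$ if and only if $[P]=[P']$ in $K_0(R)$ and*
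$$\det\Big(1-\sum r_j\alpha_j\Big)=\det\Big(1-\sum r_j\alpha_j'\Big)\quad\text{in }R[r_1,\dots,r_m].$$

2. *If $R$ is also a regular Noetherian domain, there is an exact sequence*
$$0\to\widetilde K_0(R)\to E_0^m(R)\to Z_m(R)\to0,$$
*where $\widetilde K_0(R)$ consists of the classes of rank zero, equipped with zero endomorphisms.*

By Popescu's theorem [Pp], this covers every regular Noetherian ring containing a field. Unlike Almkvist's theorem, it fails for general commutative rings (Example 2.4).

I do not know whether Theorem B holds for all regular rings of mixed characteristic. I also give no closed formula for the $p$-part of $T_i(n,m)$ when $i+m>2p-2$. By part 4, these groups involve all the stable stems.

Propositions 2.2 and 4.1 adapt the idea of Quillen's proof of Gersten's conjecture [Qu, §7]; see [GL] for its version over a discrete valuation ring. Lemma 3.2 is due to Waldhausen [Wa]. The resulting first $p$-torsion in the one-variable nil-terms of $K(\mathbb S)$ was studied in [GKM].

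## 2. Almkvist's theorem for commuting tuples

Let $R$ be a regular Noetherian domain. Let $\mathcal M(R)$ be the abelian category of $R[x]$-modules that are finite over $R$. Each object is killed by monic polynomials $f_1(x_1),\dots,f_m(x_m)$. It is therefore a quotient of a finite sum of copies of the $R$-free module $R[x]/(f_1,\dots,f_m)$. Quillen's resolution theorem gives
$$E_i^m(R)=K_i(\mathcal M(R)).\tag{2.1}$$

The group $E_0^m(R)$ is generated by the classes $[R[x]/\mathfrak P]$ with $\mathfrak P$ prime. Taking lengths at the primes with $\mathfrak P\cap R=0$ defines a surjection
$$\mathrm{cyc}\colon E_0^m(R)\to Z_m(R).$$
Its kernel is generated by the classes of $R$-torsion modules.

Let $\zeta$ be the endomorphism of $E_0^m(R)$ that replaces the action of every $x_j$ by zero. It factors through $K_0(R)$. Call $M\in\mathcal M(R)$ *inert* if $[M]=\zeta[M]$. We will prove that torsion modules are inert when $R$ is smooth over $V$. We use the following observation twice.

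> $(*)$ If $R\to R'$ is a flat map of regular domains admitting a ring retraction, and $M\otimes_RR'$ is inert, then $M$ is inert.

Indeed, $E_0^m(R)\to E_0^m(R')$ is split injective, commutes with $\zeta$, and sends $[M]$ to $[M\otimes_RR']$.

**Lemma 2.1.** *Let $C$ be a finite commutative $R$-algebra and $L\subset C$ an invertible ideal. For every $R$-algebra map $R[x]\to C/L$, the module $C/L$ is inert.*

*Proof.* For $c=(c_1,\dots,c_m)\in C^m$, put $\delta(c)=[C;c]-[L;c]\in E_0^m(R)$, where $x_j$ acts by $c_j$. Almkvist's theorem for $C$ gives
$$[C,c_j]-[L,c_j]=[C,0]-[L,0]\quad\text{in }E_0^1(C).$$
Apply the exact functor to $\mathcal M(R)$ that sends $(P,\alpha)$ to $P$, with $x_j$ acting by $\alpha$ and $x_k$ by $c_k$ for $k\ne j$. It shows that $\delta(c)$ is unchanged when $c_j$ is replaced by $0$. Hence $\delta(c)=\delta(0)$. Now take the $c_j$ to be lifts of the images of the $x_j$. ∎

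Assume from now on that $R$ is a domain smooth over $V$, and put $X=\operatorname{Spec}R$. Call a closed subset of $X$ *thin* if it contains no irreducible component of any fibre of $X\to\operatorname{Spec}V$.

**Proposition 2.2.** *If $M\in\mathcal M(R)$ has thin support in $X$, then $M$ is inert.*

*Proof.* Choose a finitely generated projective module $P$ such that $\Omega_{R/V}\oplus P$ is free. Base change to $\mathrm{Sym}_R(P)$ preserves thinness and makes the module of differentials free. By $(*)$, we may assume that $\Omega_{R/V}$ is free, say of rank $d$. If $d=0$ then $M=0$, so let $d\ge1$.

After filtering $M$, we may assume that $M=B$ is a quotient ring of $R[x]$. Put $J=\ker(R\to B)$. We will embed $\operatorname{Spec}B$ as a Cartier divisor in a finite $X$-scheme.

*Step 1: a formal arc through each point that does not lie in $V(J)$.* Let $\mathfrak d=\ker(R\otimes_VR\to R)$. Choose $y_1,\dots,y_d\in\mathfrak d$ lifting a basis of $\mathfrak d/\mathfrak d^2$. By smoothness, $(R\otimes_VR)/\mathfrak d^N$ is free over the second factor, with basis the monomials in $y$ of degree less than $N$.

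Let $\xi\in X$ have residue field $k$. The completion of $R\otimes_Vk$ at its tautological $k$-point is $k[[y_1,\dots,y_d]]$. Let $J_\xi$ be the ideal generated by $J\otimes1$ in this ring. It is nonzero, since otherwise $V(J)$ would contain a component of a fibre.

The sets
$$X_N=\{\xi\in X: J_\xi\subset(y)^N\}$$
are closed, being defined by the vanishing of coefficients in the monomial basis. They decrease with $N$ and have empty intersection. By quasi-compactness, $X_N=\emptyset$ for some $N\ge2$.

Put $e_i=N^d+N^{i-1}$. Under the substitution $y_i=u^{e_i}$, distinct monomials of a fixed degree $q<N$ become distinct powers of $u$, with exponents less than $(q+1)N^d$. Monomials of larger degree have exponents at least $(q+1)N^d$. So a series of order less than $N$ has nonzero image. Consequently,
$$k[[y,u]]/(J_\xi,\ y_1-u^{e_1},\dots,y_d-u^{e_d})\quad\text{is Artinian for every }\xi.\tag{2.2}$$

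*Step 2: the ambient scheme.* Put
$$Y=\operatorname{Spec}\,(B\otimes_VR)[u]/(y_1-u^{e_1},\dots,y_d-u^{e_d}),$$
and map $Y$ to $X$ using the second tensor factor. Multiplication $B\otimes_VR\to B$, together with $u\mapsto0$, defines a closed subscheme $\Gamma\cong\operatorname{Spec}B$ of $Y$. The map $\Gamma\to X$ is the given finite map.

By Nakayama's lemma, the $y_i$ generate the ideal of the graph in $\operatorname{Spec}(B\otimes_VR)$ near that graph. Thus $u$ generates the ideal of $\Gamma$ near $\Gamma$.

The $y_i$ also define a map $\operatorname{Spec}(B\otimes_VR)\to\mathbb A^d_B$ that is étale along the graph. Its base change $u\colon Y\to\mathbb A^1_B$ is étale along $\Gamma$, so $u$ is a nonzerodivisor there. Hence $\Gamma$ is an effective Cartier divisor in $Y$.

Let $\gamma\in\Gamma$ lie over $\xi\in X$. The fibre $Y_\xi$ is finite over
$$\operatorname{Spec}\,(R/J\otimes_Vk)[u]/(y_i-u^{e_i})_i.$$
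The completed local ring of this scheme at the image of $\gamma$ is the ring in (2.2). Hence $Y\to X$ is quasi-finite at $\gamma$.

*Step 3: making it finite.* The quasi-finite locus $Y^\circ$ of $Y\to X$ is an open neighbourhood of $\Gamma$. By Zariski's main theorem, it is an open subscheme of $\operatorname{Spec}C$ for some finite $R$-algebra $C$. Since $\Gamma$ is finite over $X$, it is closed in $\operatorname{Spec}C$. It is a Cartier divisor there, because this can be checked near $\Gamma$. Thus $B=C/L$ with $L$ invertible, and Lemma 2.1 applies. ∎

**Proposition 2.3.** *Every $R$-torsion module in $\mathcal M(R)$ is inert.*

*Proof.* It suffices to treat $R[x]/\mathfrak P$ where $\mathfrak q=\mathfrak P\cap R$ is nonzero and $V(\mathfrak q)$ is not thin. Then $V$ is not a field, and $\mathfrak q$ is a height-one prime minimal over $\mathfrak vR$ for a maximal ideal $\mathfrak v\subset V$. Call such primes *vertical*.

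The ring $R[x]_{\mathfrak P}$ is regular of dimension $m+1$. Its quotient by $\mathfrak q$ is the localization of $\kappa(\mathfrak q)[x]$ at a maximal ideal. Choose $g_1,\dots,g_m\in\mathfrak P$ lifting a regular system of parameters of that quotient.

Choose monic $f_j(x_j)\in\mathfrak P$, and replace $g_j$ by $g_j+f_j^N$ for large $N\ge2$. This does not change $g_j$ modulo $\mathfrak P^2$, and its top-degree term becomes a power of $x_j$. Hence $R[x]/(g)$ is finite over $R$.

The localization of $R[x]/(g)$ at $\mathfrak P$ is a discrete valuation ring, in which a uniformizer of $R_{\mathfrak q}$ remains a uniformizer. Let $C$ be the image of $R[x]/(g)$ in this localization. Then $C$ is a domain, finite over $R$ and containing $R$. Write $\mathfrak p$ for the image of $\mathfrak P$. The ring $C_{\mathfrak p}$ is a discrete valuation ring, and $C/\mathfrak p=R[x]/\mathfrak P$.

Choose $0\ne a\in\mathfrak v^2$. Let $\Sigma$ be the set of primes of $C$ that lie over vertical primes containing $a$. It is finite, contains $\mathfrak p$, and its members are pairwise incomparable. By prime avoidance, some $c\in C$ is a uniformizer at $\mathfrak p$ and lies in no other member of $\Sigma$.

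Adjoin a variable $s$ and consider
$$M'=C[s]/(c+as)\in\mathcal M(R[s]).$$
This is a torsion module, and its class is zero because $c+as$ is a nonzerodivisor.

The vertical primes of $R[s]$ are the $\mathfrak q'[s]$ with $\mathfrak q'$ vertical. By incomparability, a prime of $C[s]$ over $\mathfrak q'[s]$ has the form $\mathfrak p'[s]$. If it contains $c+as$, then $a,c\in\mathfrak p'$, so $\mathfrak p'=\mathfrak p$. At $\mathfrak p[s]$, the module $M'$ has length one.

A prime filtration of $M'$ therefore has exactly one factor $(C/\mathfrak p)[s]$, and all other factors have thin support. By Proposition 2.2, $(C/\mathfrak p)[s]$ is inert. Now apply $(*)$. ∎

**Proof of Theorem B.** The determinant is multiplicative on exact sequences, which proves necessity in (1). If $R$ is a domain with fraction field $L$, simultaneous triangularization gives
$$\det\Big(1-\sum r_j\alpha_j\Big)=\prod_{z\in\overline L^m}\Big(1-\sum r_jz_j\Big)^{\mu_z},\tag{2.3}$$
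where $\sum\mu_z[z]$ is the cycle of the tuple after base change to $\overline L$. So the cycle determines the rank and the determinant. Conversely, these determine the cycle, with the rank supplying $\mu_0$.

For sufficiency in (1), the tuples and both equalities descend to a smooth $V$-algebra. This is a finite product of domains, so we may assume that $R$ is a smooth domain. The difference $\theta$ of the two classes has zero cycle. Proposition 2.3 gives $\theta=\zeta\theta$, and $\zeta\theta=0$ because $[P]=[P']$.

For (2), the first map is injective, the composite is zero, and $\mathrm{cyc}$ is onto. If $\mathrm{cyc}(\theta)=0$, then $\theta$ has rank zero. By (2.3) and (1), $\theta=\zeta\theta$, which lies in $\widetilde K_0(R)$. ∎

**Example 2.4.** Let $R=k[\epsilon]/(\epsilon^2)$ for a field $k$. Let $\tau$ be the companion matrix of $X^3-\epsilon$. Then
$$\det(1-r_1\tau-r_2\tau^2)=1-\epsilon r_1^3-3\epsilon r_1r_2.$$
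So $(\tau,\tau^2)\oplus(0,\tau)$ and $(\tau^2,\tau)\oplus(\tau,0)$ have the same rank and determinant.

For commuting matrices, the form $\mathrm{tr}(\beta\,d\alpha)\in\Omega_{R/k}$ is invariant under conjugation, because $\mathrm{tr}(\beta[\omega,\alpha])=\mathrm{tr}(\omega[\alpha,\beta])=0$ for every matrix of forms $\omega$. It is additive on block triangular pairs, so it defines a homomorphism on $E^2_0(R)$. Its values on our two pairs are $d\epsilon$ and $2\,d\epsilon$. Their classes therefore differ.

## 3. Supports and relative K-theory

From now on $K$ denotes nonconnective K-theory, except in the definition of $\mathrm{KEnd}^m$. All our categories are idempotent complete, so the groups in degrees $\ge0$ are unchanged.

Let $A$ be a localization of a polynomial ring over $\mathbb Z$. Then $\pi_*\mathbb S_A=A\otimes\pi_*\mathbb S$ and $\mathbb S_A\otimes\mathbb Z=A$. If $\mathbb Q\subset A$, then $\mathbb S_A=A$.

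A bounded-below spectrum with zero integral homology is zero. Lifting a basis therefore gives:

> **(N)** A connective $\mathbb S_A$-module $M$ is finite free if $M\otimes\mathbb Z$ is a finite free $A$-module in degree zero.

Let $\Lambda$ be $\mathbb S_A$ or $A$. For $W\subset\operatorname{Spec}A$ stable under specialization, let $\mathrm{Perf}_W\Lambda$ consist of the perfect modules whose localizations at primes outside $W$ vanish. Base change from $\mathbb S_A$ to $A$ preserves supports of perfect modules. Write $\mathrm{Kos}(a_1,\dots,a_r)$ for the tensor product of the cofibres of $a_j\colon\Lambda\to\Lambda$.

We use the Thomason–Neeman localization theorem in the following form ([TT], [Ne]; see [AG, §6] for ring spectra).

- The object $\mathrm{Kos}(a_1,\dots,a_r)$ generates $\mathrm{Perf}_{V(a_1,\dots,a_r)}\Lambda$ as a thick subcategory.
- For $a\in A$, the sequence
$$\mathrm{Perf}_{W\cap V(a)}\Lambda\to\mathrm{Perf}_W\Lambda\to\mathrm{Perf}_W\Lambda[1/a]\tag{3.1}$$
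is exact up to idempotent completion, and so induces a fibre sequence on $K$.

We use the same letter for a support set and its restriction to a localization. If $W\cap V(a)=\emptyset$, the second functor in (3.1) is an equivalence.

Define the localizing invariant
$$\mathcal F(\mathcal C)=\mathrm{fib}\big(K(\mathcal C)\to K(\mathcal C\otimes\mathrm{Perf}\,\mathbb Z)\big),$$
and put $F_W(A)=\mathcal F(\mathrm{Perf}_W\mathbb S_A)$. The Koszul generators show that $\mathrm{Perf}_W\mathbb S_A\otimes\mathrm{Perf}\,\mathbb Z=\mathrm{Perf}_WA$. Thus there is a fibre sequence
$$F_W(A)\to K(\mathrm{Perf}_W\mathbb S_A)\to K(\mathrm{Perf}_WA).\tag{3.2}$$

The groups $K_i(\mathbb S_A)$ and $K_i(A)$ agree for $i\le1$ ([Wa]; [BGT13, Theorem 9.53] for $i\le0$). So $F_{\operatorname{Spec}A}(A)$ is the spectrum $F(A)$ of §1. Iterating (3.1) gives
$$F_{V(a_1,\dots,a_r)}(A)\simeq\mathrm{tfib}_{I\subset\{1,\dots,r\}}F\big(A[a_j^{-1}:j\in I]\big).\tag{3.3}$$

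For a localization $R$ of $\mathbb Z[t]$, let $\Phi\subset\operatorname{Spec}R[x]$ be the union of the sets $V(f_1(x_1),\dots,f_m(x_m))$ with all $f_j$ monic.

**Lemma 3.1.** *For $\Lambda=\mathbb S_R$ or $R$, we have $\mathrm{End}^m(\mathrm{Perf}\,\Lambda)=\mathrm{Perf}_\Phi\Lambda[x]$.*

*Proof.* The left side consists of the $\Lambda[x]$-modules $M$ that are perfect over $\Lambda$. Such an $M$ is the total cofibre of the $m$-cube on $\Lambda[x]\otimes_\Lambda M$ with maps $x_j\otimes1-1\otimes x_j$. So it is perfect over $\Lambda[x]$. The homology of $M\otimes_\Lambda R$ is finite over $R$, so the support of $M$ lies in $\Phi$.

Conversely, the generators $\mathrm{Kos}(f_1,\dots,f_m)$ of the right side are finite free over $\Lambda$, by (N). ∎

Taking the filtered colimit of (3.3) over monic polynomials gives
$$T_i(n,m)=\pi_iF_\Phi(\mathbb Z[t,x]).\tag{3.4}$$

**Lemma 3.2 (Waldhausen).** *The homotopy groups of $F(A)$ are torsion. The spectrum $F(A)_{(p)}$ is $(2p-2)$-connective, and its homotopy group in degree $2p-2$ is naturally $A/p$. It is zero if $p$ is invertible in $A$.*

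*Proof.* We recall the argument. The fibre of $BGL(\mathbb S_A)\to BGL(A)$ is simply connected, with $\pi_{j+1}=M_\infty(A\otimes\pi_j\mathbb S)$ for $j\ge1$. It is rationally acyclic, and it is $\mathbb Z_{(p)}$-acyclic if $p$ is invertible in $A$.

The first positive-degree group of $\pi_*\mathbb S_{(p)}$ is $\mathbb Z/p$, in degree $2p-3$. By the Serre spectral sequence, the relative $\mathbb Z_{(p)}$-homology of the map vanishes below degree $2p-1$. In that degree it is
$$H_0\big(GL(A);M_\infty(A/p)\big)\cong A/p,$$
via the trace. The plus construction preserves homology and yields a map of connected infinite loop spaces that is an isomorphism on $\pi_1$. The localized relative Hurewicz theorem gives the assertions. ∎

By (3.1), (3.3) and filtered colimits, it follows that
$$W\cap V(p)=\emptyset\quad\Longrightarrow\quad F_W(A)_{(p)}=0.\tag{3.5}$$

## 4. Reduction to a discrete valuation ring

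Fix a prime $p$. Let $R=\mathbb Z[t]$, and let $\mathcal O=R_{pR}$ be its localization at the prime ideal $pR$. Let $\Phi\subset\operatorname{Spec}R[x]$ be as above.

**Proposition 4.1.** *The map $\pi_iF_\Phi(R[x])_{(p)}\to\pi_iF_\Phi(\mathcal O[x])_{(p)}$ is injective for all $i$.*

*Proof.* By filtered colimits, it suffices to prove injectivity for $R[x]\to R[1/h][x]$, where $h\notin pR$.

Suppose that $h'$ is congruent modulo $p$ to a nonzero scalar multiple of $h$. By (3.1) and (3.5), both maps
$$R[1/h][x]\to R[1/hh'][x]\leftarrow R[1/h'][x]$$
induce equivalences on $F_\Phi(-)_{(p)}$. We may therefore replace $h$ by $h'$.

Choose positive weights $e_1,\dots,e_n$ for which the monomials occurring in $h\bmod p$ have distinct weights. After a replacement as above, $h$ involves only these monomials, and the one of highest weight has coefficient $1$. Then
$$h(t_1-u^{e_1},\dots,t_n-u^{e_n})$$
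has leading coefficient $\pm1$ as a polynomial in $u$.

Since $\mathbb S[t_j]$ is a free $E_1$-ring, there are $E_1$-maps $\mathbb S[t_j]\to\mathbb S[t_j,u_j]$ with $t_j\mapsto t_j+u_j^{e_j}$. Tensor them together and send every $u_j$ to $u$. This gives an $E_1$-map
$$\varphi\colon\mathbb S[t]\to\mathbb S[t,u].$$
Its composite with the $E_\infty$-map $u\mapsto0$ is the tensor product of $E_1$-maps $\mathbb S[t_j]\to\mathbb S[t_j]$ sending $t_j$ to $t_j$. By freeness, this composite is homotopic to the identity.

For $M\in\mathrm{Perf}_{V(h)}\mathbb S[t]$, let $U(M)$ be the restriction of $M\otimes\mathbb S[u]$ along $\varphi$. Multiplication by $u$ gives a natural cofibre sequence
$$U(M)\to U(M)\to M.\tag{4.1}$$
For the generator $M=\mathrm{Kos}(h)$, the $R$-module $U(M)\otimes\mathbb Z$ is
$$R[u]/\big(h(t_1-u^{e_1},\dots,t_n-u^{e_n})\big),$$
which is finite free. By (N), $U(M)$ is perfect. Hence (4.1) is a cofibre sequence of exact functors $\mathrm{Perf}_{V(h)}\mathbb S[t]\to\mathrm{Perf}\,\mathbb S[t]$.

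Apply $\mathrm{End}^m$, and then additivity for $\mathcal F$. By Lemma 3.1, the conclusion is that
$$F_{\Phi\cap V(h)}(R[x])\to F_\Phi(R[x])$$
is null. The long exact sequence of (3.1) gives the required injectivity. ∎

## 5. Lifting over the valuation ring

Keep $\mathcal O$ as in §4. Let $m\ge1$ and $A=\mathcal O[x_1,\dots,x_m]$. Let $\mathfrak m$ be a maximal ideal of $A$ containing $p$. The local ring $A_{\mathfrak m}$ is regular of dimension $m+1$, and $p\notin\mathfrak m^2A_{\mathfrak m}$. Put
$$G_i(\mathfrak m)=K_i(\mathrm{Perf}_{\{\mathfrak m\}}\mathbb S_A)=K_i(\mathrm{Perf}_{\{\mathfrak m\}}\mathbb S_{A_{\mathfrak m}}).$$
Base change to $\mathbb Z$ and dévissage give
$$\rho\colon G_i(\mathfrak m)\to K_i(\kappa(\mathfrak m)).$$
This map is linear over $K_*(\mathbb S_{A_{\mathfrak m}})$. We write $\{b\}$ for the class of a unit $b$ in $K_1(\mathbb S_{A_{\mathfrak m}})=A_{\mathfrak m}^\times$.

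By a *parameter system* we mean a regular system of parameters $a=(a_0,\dots,a_m)$ of $A_{\mathfrak m}$. The class $[\mathrm{Kos}(a)]\in G_0(\mathfrak m)$ is independent of the order of the $a_j$, and $\rho$ sends it to $1$.

Suppose that $p\notin\mathfrak z:=(a_1,\dots,a_m)$. Then $A_{\mathfrak m}/\mathfrak z$ is a discrete valuation ring with uniformizer $a_0$. Since $\mathbb S_{A_{\mathfrak m}}[1/p]$ is the ordinary ring $A_{\mathfrak m}[1/p]$, localization at $p$ and dévissage give a boundary map
$$\partial_{\mathfrak z}\colon K_{i+1}(\kappa(\mathfrak z))\to G_i(\mathfrak m).$$
For units $b,b'\in A_{\mathfrak m}^\times$, we have
$$\partial_{\mathfrak z}(1)=0,\qquad\partial_{\mathfrak z}\{b\}=0,\qquad\partial_{\mathfrak z}\{b,b'\}=0,\tag{5.1}$$
$$\partial_{\mathfrak z}\{a_0\}=[\mathrm{Kos}(a)],\qquad\partial_{\mathfrak z}\{b,a_0\}=\{b\}\cdot[\mathrm{Kos}(a)],\tag{5.2}$$
up to universal signs, which we suppress.

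To see this, note that $1\in K_0(\kappa(\mathfrak z))$ lifts to $N=\mathrm{Kos}(a_1,\dots,a_m)$. Its products with classes of units also lift, proving (5.1). The class $\{a_0\}$ is represented by the endomorphism $a_0$ of $N$, which becomes invertible after inverting $p$. Its boundary is the class of its cofibre, $\mathrm{Kos}(a)$. The last formula follows by linearity.

**Lemma 5.1.** *The class $k_{\mathfrak m}=[\mathrm{Kos}(a)]$ is independent of the parameter system $a$.*

*Proof.* We first establish a basic move: one entry of a parameter system can be replaced without changing the class, provided that the ideal $\mathfrak z$ generated by the other entries does not contain $p$. Indeed, the old and new entries differ by a unit in $A_{\mathfrak m}/\mathfrak z$, so (5.1) and (5.2) apply.

Call $(a_1,\dots,a_m)$ *transversal* if $(p,a_1,\dots,a_m)$ is a parameter system. After reordering, the last $m$ entries of any parameter system are transversal. The basic move then replaces its first entry by $p$.

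By the Steinitz exchange lemma, any two transversal sequences are connected by permutations and replacements of one entry. So let $(a_1,a_2,\dots,a_m)$ and $(a_1',a_2,\dots,a_m)$ be transversal. Put $q=p+a_1^2$, and consider the parameter systems
$$(p,a_1,a_2,\dots),\quad(q,a_1,a_2,\dots),\quad(q,a_1',a_2,\dots),\quad(p,a_1',a_2,\dots).$$
The first and last steps are basic moves by transversality. The middle step is one too, because $p=-a_1^2\ne0$ in the discrete valuation ring $A_{\mathfrak m}/(q,a_2,\dots,a_m)$. ∎

Define subgroups $H_i(\mathfrak m)\subset G_i(\mathfrak m)$ by
$$H_{-1}(\mathfrak m)=0,\qquad H_0(\mathfrak m)=\mathbb Z\,k_{\mathfrak m},\qquad H_1(\mathfrak m)=\big\{\{b\}k_{\mathfrak m}:b\in A_{\mathfrak m}^\times\big\}.$$

**Lemma 5.2.** *For $i=-1,0,1$, the map $\rho$ is injective on $H_i(\mathfrak m)$ and surjective in degree $i+1$.*

*Proof.* The groups $K_0$, $K_1$ and $K_2$ of a field are generated by symbols. These lift to products of classes of units with $k_{\mathfrak m}$, which proves surjectivity.

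Injectivity is clear for $i\le0$. For $i=1$, we must show that $\{b\}k_{\mathfrak m}=0$ when $b\equiv1$ modulo $\mathfrak m$. We work in $A_{\mathfrak m}$. First let $b=1+a_1$ with $a_1\in\mathfrak m\setminus(\mathfrak m^2+(p))$. Extend $a_1$ to a transversal sequence, generating an ideal $\mathfrak z$. Since $b=1$ in $\kappa(\mathfrak z)$, formula (5.2) gives
$$\{b\}k_{\mathfrak m}=\partial_{\mathfrak z}\{1,p\}=0.$$
These $b$ form the complement of a subgroup of $1+\mathfrak m$, which is proper because $m\ge1$. So they generate $1+\mathfrak m$. ∎

**Lemma 5.3.** *Let $\mathfrak z\subset A$ be a prime such that $p\notin\mathfrak z$ and $A/\mathfrak z$ is finite over $\mathcal O$. For $i=-1,0,1$, the localization boundary*
$$K_{i+1}(\kappa(\mathfrak z))\to\bigoplus_{\mathfrak m\supset\mathfrak z}G_i(\mathfrak m)$$
*takes values in $\bigoplus H_i(\mathfrak m)$.*

*Proof.* Each component can be computed after localizing at $\mathfrak m$.

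Suppose first that $A/\mathfrak z$ is regular. Then $\mathfrak zA_{\mathfrak m}=(a_1,\dots,a_m)$ for some parameter system $a$. Since $\{a_0,a_0\}=\{-1,a_0\}$, the symbols in (5.1) and (5.2) generate $K_j(\kappa(\mathfrak z))$ for $j=0,1,2$. This proves the lemma in the regular case.

In general, the normalization of $A/\mathfrak z$ is finite over $\mathcal O$, since the fraction field has characteristic zero. Present it as $A'/\mathfrak z'$ with $A'=A[w_1,\dots,w_l]$. By Lemma 3.1, restriction of scalars defines a functor
$$\mathrm{res}\colon\mathrm{Perf}_{V(\mathfrak z')}\mathbb S_{A'}\to\mathrm{Perf}_{V(\mathfrak z)}\mathbb S_A.$$
It gives a map of localization sequences that is the identity on $K_*(\kappa(\mathfrak z))=K_*(\kappa(\mathfrak z'))$. By the regular case for $A'$, it suffices to prove
$$\mathrm{res}\,H_i(\mathfrak m')\subset H_i(\mathfrak m)$$
whenever $\mathfrak m'$ is a maximal ideal over $\mathfrak m$.

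The maximal ideal $\mathfrak m'/\mathfrak mA'$ of $\kappa(\mathfrak m)[w]$ has generators $\bar g_j(w_1,\dots,w_j)$, monic in $w_j$, for $1\le j\le l$. Lift them to polynomials $g_j\in A_{\mathfrak m}[w]$ of the same form. By (N), the $\mathbb S_{A_{\mathfrak m}[w]}$-module $P=\mathrm{Kos}(g_1,\dots,g_l)$ is finite free over $\mathbb S_{A_{\mathfrak m}}$.

If $a$ is a parameter system at $\mathfrak m$, then $(a,g)$ generates $\mathfrak m'A_{\mathfrak m}[w]$ and is a parameter system at $\mathfrak m'$. By Lemma 5.1, $k_{\mathfrak m'}$ is represented by $\mathrm{Kos}(a)\otimes_{\mathbb S_{A_{\mathfrak m}}}P$. Hence
$$\mathrm{res}(k_{\mathfrak m'})=\mathrm{rank}(P)\,k_{\mathfrak m}.$$

The ring $A_{\mathfrak m}[w]/(g)$ is local, with maximal ideal generated by $\mathfrak m'$. So every $b\in A'\setminus\mathfrak m'$ acts invertibly on $P$, and
$$\mathrm{res}(\{b\}k_{\mathfrak m'})=[P,b]\cdot k_{\mathfrak m},\qquad[P,b]\in K_1(\mathbb S_{A_{\mathfrak m}})=A_{\mathfrak m}^\times.$$
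These $b$ generate the units of $A'_{\mathfrak m'}$, which finishes the proof. ∎

**Proposition 5.4.** *For all $n,m\ge0$ and $i=-1,0,1$, the map*
$$T_i(n,m)\to K_i(\mathrm{Perf}_\Phi\mathbb S[t,x])$$
*is injective.*

*Proof.* For $m=0$ the source is zero, by Lemma 3.2. Let $m\ge1$. An element of an abelian group that vanishes after localization at every prime is zero. By Proposition 4.1, it therefore suffices to prove, for each $p$, that
$$\pi_iF_\Phi(A)\to K_i(\mathrm{Perf}_\Phi\mathbb S_A),\qquad A=\mathcal O[x],$$
is injective.

The points of $\Phi$ in $\operatorname{Spec}A$ are maximal ideals $\mathfrak m$ containing $p$, and primes $\mathfrak z$ as in Lemma 5.3. Since $\mathbb S_A[1/p]=A[1/p]$, sequence (3.1) gives
$$F_\Phi(A)\simeq\bigoplus_{\mathfrak m}F_{\{\mathfrak m\}}(A)$$
and an exact sequence
$$\bigoplus_{\mathfrak z}K_{i+1}(\kappa(\mathfrak z))\xrightarrow{\partial}\bigoplus_{\mathfrak m}G_i(\mathfrak m)\to K_i(\mathrm{Perf}_\Phi\mathbb S_A).$$

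Let $\theta\in\pi_iF_\Phi(A)$ lie in the kernel, and let $\theta'$ be its image in $\bigoplus G_i(\mathfrak m)$. Then $\theta'$ is in the image of $\partial$, so it lies in $\bigoplus H_i(\mathfrak m)$ by Lemma 5.3. Also $\rho(\theta')=0$, by (3.2). Lemma 5.2 gives $\theta'=0$.

Finally, $\pi_iF_{\{\mathfrak m\}}(A)\to G_i(\mathfrak m)$ is injective, because $\rho$ is surjective in degree $i+1$. Hence $\theta=0$. ∎

## 6. Proof of Theorem A

**Corepresentability.** We have $\mathrm{End}^n(\mathcal C)\simeq\mathrm{Fun}^{\mathrm{ex}}(\mathrm{Perf}\,\mathbb S[t],\mathcal C)$. The category $B\mathbb N^n$ is categorically equivalent to the finite simplicial set $(\Delta^1/\partial\Delta^1)^n$. So $\mathrm{End}^n$ preserves filtered colimits, and $\mathrm{Perf}\,\mathbb S[t]$ is compact.

By [BGT13, Theorem 7.13], the universal additive invariant $\mathcal U$ satisfies
$$\mathrm{Map}(\mathcal U\mathcal B,\mathcal U\mathcal C)\simeq K_{\ge0}\big(\mathrm{Fun}^{\mathrm{ex}}(\mathcal B,\mathcal C)\big)$$
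for compact $\mathcal B$. Thus $\mathrm{KEnd}^n$ is an additive invariant corepresented by $\mathcal U(\mathrm{Perf}\,\mathbb S[t])$. As in [BGT, §5], the universal property of $\mathcal U$ and the Yoneda lemma give
$$\mathrm{Op}(n,m)\simeq\mathrm{KEnd}^m(\mathrm{Perf}\,\mathbb S[t]).$$
An object of $\mathrm{End}^m(\mathrm{Perf}\,\mathbb S[t])$ is an exact functor $\mathrm{Perf}\,\mathbb S[x]\to\mathrm{Perf}\,\mathbb S[t]$. The corresponding operation is precomposition with that functor.

By Lemma 3.1, $\pi_i\mathrm{Op}(n,m)=K_i(\mathrm{Perf}_\Phi\mathbb S[t,x])$ for $i\ge0$. Since $\mathbb Z[t,x]$ is regular, $\mathrm{Perf}_\Phi\mathbb Z[t,x]$ has a bounded t-structure with heart $\mathcal M(\mathbb Z[t])$. By the theorem of the heart [Ba] and (2.1), its $K_i$ is $E_i^m(\mathbb Z[t])$ for $i\ge0$. The second map of (3.2) therefore defines $\lambda_i$.

**Part 3.** The groups $T_i(n,m)$ are torsion by Lemma 3.2. The total fibre of an $m$-cube of $c$-connective spectra is $(c-m)$-connective. Its bottom homotopy group is the quotient of $\pi_c$ of the terminal vertex by the images of the adjacent vertices.

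Apply this at $p$ with $c=2p-2$. By Lemma 3.2, the bottom group is
$$\mathrm{coker}\Big(\bigoplus_{|I|=m-1}A_I/p\to A_{\{1,\dots,m\}}/p\Big)=Q_p^{\otimes m}.$$

**Parts 1 and 2.** Proposition 5.4 and the long exact sequence of (3.2) give exact sequences
$$0\to T_i(n,m)\to\pi_i\mathrm{Op}(n,m)\to E_i^m(\mathbb Z[t])\to0\qquad(i=0,1),$$
and show that $\lambda_2$ is onto.

Since $K_0(\mathbb Z[t])=\mathbb Z$, Theorem B identifies $E_0^m(\mathbb Z[t])$ with $\mathrm{Cor}(\mathbb A^n,\mathbb A^m)$. This group is free. So the sequence for $i=0$ splits, and $T_0(n,m)$ is the torsion subgroup.

Composition of operations is induced by the tensor product of bimodules. After base change to $\mathbb Z$, Theorem B lets us compute it on structure sheaves of integral correspondences $Z$ and $Z'$. The cycle of $\mathcal O_Z\otimes^{\mathbb L}_{\mathbb Z[x]}\mathcal O_{Z'}$ is obtained by intersecting on the triple product, with Serre's Tor multiplicities, and pushing forward. This is the definition of $Z'\circ Z$.

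The map $K_3(\mathbb S)\to K_3(\mathbb Z)$ is a retract of $\lambda_3$. It is not onto, since $K_3(\mathbb S)=\mathbb Z/24\oplus\mathbb Z/2$ [BW] and $K_3(\mathbb Z)=\mathbb Z/48$ [LS].

**Part 4.** Since $\mathbb S$ is a retract of $\mathbb S[t]$, we may take $n=0$. Let $m\ge2$, and write $\mathbb T=\mathbb R/\mathbb Z$.

Additivity of topological Hochschild homology gives a homomorphism
$$\pi_0\mathrm{Op}(0,m)=K_0\,\mathrm{Fun}^{\mathrm{ex}}(\mathrm{Perf}\,\mathbb S[\mathbb N^m],\mathrm{Perf}\,\mathbb S)\to[\mathrm{THH}(\mathbb S[\mathbb N^m]),\mathbb S].$$
Here $\mathrm{THH}(\mathbb S[\mathbb N^m])=\Sigma_+^\infty B^{\mathrm{cy}}\mathbb N^m$. The weight-one component of $B^{\mathrm{cy}}\mathbb N$ is a circle, and maps by an equivalence to the degree-one component of the free loop space $B^{\mathrm{cy}}\mathbb Z\simeq L\mathbb T$. Taking products identifies the components of weight $(1,\dots,1)$ in $B^{\mathrm{cy}}\mathbb N^m$ and $L\mathbb T^m$.

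Restrict to the family of loops in this component given by
$$\ell_w(s)=\big(s,\ w+(s,\dots,s)\big),\qquad w\in\mathbb T^{m-1}.$$
We obtain a homomorphism
$$\chi\colon\pi_0\mathrm{Op}(0,m)\to[\Sigma^\infty_+\mathbb T^{m-1},\mathbb S].$$

Let $c\colon\mathbb T^{m-1}\to S^{m-1}$ be the collapse onto the top cell. Define
$$q\colon\mathbb T^m\to S^1\wedge S^{m-1},\qquad q(s,w)=s\wedge c\big(w-(s,\dots,s)\big).$$
For $\alpha\in\pi_{m-1}\mathbb S=\pi_mBGL_1(\mathbb S)$, the composite
$$B\mathbb N^m\to\mathbb T^m\xrightarrow{q}S^m\xrightarrow{\alpha}BGL_1(\mathbb S)\to\mathrm{Perf}\,\mathbb S$$
is an object $M_\alpha$ of $\mathrm{End}^m(\mathrm{Perf}\,\mathbb S)$. Since $\pi_mBGL_1(\mathbb Z)=0$, we have $M_\alpha\otimes\mathbb Z\simeq M_0\otimes\mathbb Z$. Hence $[M_\alpha]-[M_0]\in T_0(0,m)$.

The map induced by $M_\alpha$ on THH factors through
$$L\mathbb T^m\to LBGL_1(\mathbb S)\to\Omega^\infty\mathrm{THH}(\mathbb S)=\Omega^\infty\mathbb S.$$
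On based loops, the last map is the inclusion $GL_1(\mathbb S)\subset\Omega^\infty\mathbb S$, as one sees on the zero-simplices of the cyclic bar construction. Now $q\ell_w$ is the based loop $s\mapsto s\wedge c(w)$. It follows that
$$\chi([M_\alpha]-[M_0])=\pm c^*\alpha.$$
The top cell of a torus splits off stably, so $c^*$ has a left inverse. Composing $\chi$ with this left inverse gives a surjection $T_0(0,m)\to\pi_{m-1}\mathbb S$.

Since $\pi_{2p-3}\mathbb S$ has $p$-torsion, so does the torsion group $T_0(n,2p-2)$. For $m\ge2p-2$, the functor $\mathrm{End}^{2p-2}$ is a retract of $\mathrm{End}^m$, so $\pi_0\mathrm{Op}(n,m)$ has $p$-torsion too. For $m<2p-2$ it has none, by parts 1 and 3. ∎
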